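\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Vortex patches for the inviscid Boussinesq system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35Q35, 76B03, 76B47}
\keywords{2D inviscid Boussinesq system, vortex patches, tangential regularity}

\begin{abstract}
We give a short, elementary proof of the theorems of Hassainia and Hmidi on the
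local well-posedness of the planar inviscid Boussinesq system for smooth and
singular vortex patches. We estimate the Lipschitz constant of the velocity one
point at a time, and we measure tangential regularity against Lipschitz test
functions. No paradifferential calculus is needed, and the smooth and singular
cases are settled by the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inviscid Boussinesq system couples the velocity $v$ and the pressure $P$ of
an ideal planar fluid to a density $\rho$, which acts in the vertical direction
$e_2=(0,1)$:
\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v+\nabla P=\rho e_2,\qquad t\ge0,\ x\in\RR^2,\\
\partial_t\rho+v\cdot\nabla\rho=0,\qquad \dv v=0,\\
(v,\rho)_{|t=0}=(v_0,\rho_0).
\end{array}\right.
\end{equation}

When $\rho$ is constant these are the Euler equations, and the vorticity
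$\omega=\partial_1v_2-\partial_2v_1$ is carried by the flow $\psi_t$ of $v$.
Yudovich \cite{Y} solved them for bounded integrable vorticities, in particular
for patches $\omega_0=1_{\Omega_0}$. Chemin \cite{C1,C} showed by
paradifferential calculus that a $C^{1+\eps}$ boundary keeps its regularity, and
that so does the regular part of a singular boundary. In situations where the
velocity is globally Lipschitz, proofs based on singular integrals were given by
Bertozzi and Constantin \cite{BC}, Serfati \cite{S}, Bae and Kelliher
\cite{BK1,BK2}, and Verdera \cite{V}.

The system \eqref{B} is locally well-posed for smooth data \cite{CN,CKN,D}. The
obstacle to a Yudovich theory can be read from the equations
\begin{equation}\label{vort}
(\partial_t+v\cdot\nabla)\omega=\partial_1\rho,\qquad
(\partial_t+v\cdot\nabla)\partial_j\rho=-\partial_jv\cdot\nabla\rho .
\end{equation}
A bound on $\omega$ calls for one on $\nabla\rho$, hence for one on $\nabla v$,
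and a bounded vorticity does not provide it. Hassainia and Hmidi \cite{HH}
overcame this for patches by adapting Chemin's formalism. Their method was taken
up in \cite{MZ,HHZ}; the latter paper also weakens the condition on the density
near the singular set, a question we leave aside.

Our purpose is to give a simpler proof of the results of \cite{HH}, whose
statements we quote by their numbers in the arXiv version. By a \emph{solution}
we mean a distributional solution such that, for some $p\in(2,\infty)$,
\begin{equation}\label{class}
v,\rho\in L^\infty([0,T];W^{1,p}),\qquad
\omega,\nabla\rho\in L^\infty([0,T]\times\RR^2).
\end{equation}
Some decay of $v$ is necessary for uniqueness, since a uniform acceleration can
be absorbed in the pressure. For the data below, \eqref{class} contains the class
$L^\infty([0,T];L^q\cap W^{1,\infty})$, $q<\infty$, used in \cite{HH}, because a
Lipschitz flow preserves the integrability of $\nabla\rho$ and $\omega$.

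As in \cite{HH}, a bounded domain $\Omega_0$ is of class $C^{1+\eps}$ outside a
closed set $\Sigma_0$ if there are a compactly supported $f\in C^{1+\eps}(\RR^2)$
and a neighborhood $U$ of $\partial\Omega_0$ such that
$\partial\Omega_0=U\cap f^{-1}(0)$ and $\nabla f\neq0$ on $U\setminus\Sigma_0$.
It is of class $C^{1+\eps}$ if $\Sigma_0$ can be taken empty.

\begin{theorem}\label{T1}
Let $0<\eps<1$ and $1<a<2$. Let $\Omega_0$ be a bounded domain of class
$C^{1+\eps}$, let $v_0$ be the Biot--Savart velocity of $\omega_0=1_{\Omega_0}$,
and let $\rho_0\in L^2\cap C^{1+\eps}$ with $\nabla\rho_0\in L^a$. Then \eqref{B}
has a unique solution on some interval $[0,T]$. It satisfies
$v,\rho\in L^\infty([0,T];W^{1,\infty})$, and $\psi_t(\Omega_0)$ is of class
$C^{1+\eps}$ for every $t\in[0,T]$.
\end{theorem}

\begin{remark}\label{R1}
We also recover the doubly logarithmic lifespan of \cite[Remark 1]{HH}: one may
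take
\[
T=c\log\Big(1+c\log\big(2+\|\nabla\rho_0\|_{L^\infty}^{-1}\big)\Big),
\]
with $c>0$ depending only on $\eps$, $a$, $\Omega_0$ and an upper bound for the
norms of $\rho_0$.
\end{remark}

For singular patches, \cite[Remark 3]{HH} requires that for some $c,\gamma>0$
\begin{equation}\label{H}
|\nabla f(x)|\ge c\,\dist(x,\Sigma_0)^\gamma\qquad\text{for all }x\in U.
\end{equation}

\begin{theorem}\label{T2}
Let $\Omega_0$ be of class $C^{1+\eps}$ outside a closed set $\Sigma_0$, with
\eqref{H}. Take $v_0$ and $\rho_0$ as in Theorem \ref{T1}, and assume that
$\rho_0$ is constant on $\{\dist(\cdot,\Sigma_0)<r_0\}$ for some $r_0>0$. Then
\eqref{B} has a unique solution on some interval $[0,T]$, and
\[
\omega,\rho\in L^\infty([0,T];L^2\cap L^\infty),\qquad
\nabla\rho\in L^\infty([0,T];L^a\cap L^\infty).
\]
The boundary of $\psi_t(\Omega_0)$ is locally of class $C^{1+\eps}$ outside
$\Sigma_t=\psi_t(\Sigma_0)$, and
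\begin{equation}\label{log}
\|\nabla v(t)\|_{L^\infty(\{\dist(\cdot,\Sigma_t)\ge h\})}\le C_0\log(1/h),
\qquad 0\le t\le T,\quad 0<h\le e^{-1}.
\end{equation}
\end{theorem}

\begin{remark}\label{R2}
We shall see that \eqref{H} is needed only for \eqref{log}. The extensions to
general tangentially regular data, \cite[Theorems 4 and 5]{HH}, are covered by
Theorem \ref{T3} below; the Appendix translates their hypotheses into ours.
\end{remark}

The proof in \cite{HH} imports from \cite{C} a logarithmic estimate, a H\"older
estimate for $X\cdot\nabla v$, transport estimates in Besov spaces and, for
singular patches, versions of these localized away from $\Sigma_t$. We use none
of them, thanks to two changes. First, we replace $\|\nabla v\|_{L^\infty}$ by
the Lipschitz constant \emph{at a point},
\begin{equation}\label{Lam}
\Lambda(x)=\sup_{y\ne x}\frac{|v(x)-v(y)|}{|x-y|},
\end{equation}
in which $y$ is unrestricted. One dyadic computation then gives both the
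logarithmic and the H\"older estimate, in pointwise form (Lemma \ref{L1}).
Second, we measure the tangential regularity of $\omega$ by testing $\omega X$
against gradients of Lipschitz bumps. The transport estimate becomes a change of
variables, and by Lipschitz extension it involves $\Lambda$ only on the support
of $X$ (Lemma \ref{L3}). Every estimate is thus local from the start, and both
theorems follow from a single Gronwall argument.

Several ideas are borrowed. Transported vector fields, the logarithmic way of
closing the estimates, and families of fields that degenerate polynomially near
$\Sigma_0$ are due to Chemin \cite{C}. Lemma \ref{L1} is a pointwise form of his
estimates and of those in \cite{BC,S}. The use of $\dv(\omega X)$, and the
recovery of $\nabla v$ from $\omega$ and one directional derivative, appear in
Serfati's proof; see \cite{BK1}. From \cite{HH} we take the conservation of
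$X\cdot\nabla\rho$, the role of the constant density and the regularization of
the data; Lemmas \ref{L2} and \ref{L4} correspond to commutator estimates of that
paper. Transporting the test functions that define a H\"older norm is in the
spirit of \cite{KN}, and pointwise Lipschitz bounds along trajectories recall
\cite{CD}. Uniqueness is Yudovich's argument.

Section \ref{S2} contains the three lemmas on which everything rests. In Section
\ref{S3} we state the general result, deduce Theorems \ref{T1} and \ref{T2}, and
prove it. The Appendix treats mollification and the comparison with the spaces
of \cite{HH}.

\section{Tools and function spaces}\label{S2}

Fix $0<\eps<1$ and $2<p<\infty$. Constants $C$ depend only on $\eps$ and $p$,
while $C_0$ may depend on the data and on $T$. We write
$\nabla^\perp=(-\partial_2,\partial_1)$, $\partial_X=X\cdot\nabla$ and
\[
[u]=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\eps},\qquad
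\|u\|_\eps=\|u\|_{L^\infty}+[u].
\]
We fix a radial $\chi\ge0$ in $C_c^\infty(B(0,1))$ with integral $1$, and set
$\chi_j=4^j\chi(2^j\cdot)$ for $j\in\ZZ$. A function is called \emph{smooth} if
it lies in $W^{k,p}$ for every $k$. The following classical facts will be used.

\begin{itemize}
\item[(F1)] Smooth data generate a smooth solution of \eqref{B} on a maximal
interval $[0,T^\star)$, and $T^\star<\infty$ implies
$\int_0^{T^\star}\|\nabla\rho\|_{L^\infty}dt=\infty$; see \cite[Theorem 1.1]{D}.
\item[(F2)] The Leray projector $\PP$ is bounded on $L^p$. A divergence-free
$v\in W^{1,p}$ satisfies $\|\nabla v\|_{L^q}\le Cq\|\omega\|_{L^q}$ for
$p\le q<\infty$. A divergence-free field in the class \eqref{class} is
log-Lipschitz and has a unique flow, made of area-preserving homeomorphisms, and
$|\psi_t^{\pm1}x-\psi_t^{\pm1}y|\le C_0|x-y|^\beta$ for $|x-y|\le1$. Here $C_0$
and $\beta>0$ depend only on $T$ and the norms in \eqref{class}; see
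\cite{C,BCD}.
\item[(F3)] An $L$-Lipschitz real function on a subset of $\RR^2$ has an
$L$-Lipschitz extension to $\RR^2$ \cite{M}. Two locally Lipschitz functions that
agree on a closed set have the same gradient almost everywhere on that set.
\end{itemize}

\begin{definition}
An \emph{$r$-bump} is a $1$-Lipschitz function $\phi:\RR^2\to\RR$ that vanishes
outside some open disc of radius $r$. For a bounded vector field $F$ we set
\[
\langle F\rangle=\sup\Big\{r^{-2-\eps}\Big|\int F\cdot\nabla\phi\,\Big|\ :\
r>0,\ \phi\text{ an $r$-bump}\Big\}.
\]
\end{definition}

This seminorm vanishes when $\dv F=0$. Since $\nabla\phi$ has mean zero, is
bounded by $1$ and vanishes off the disc, we have
\begin{equation}\label{triv}
\langle F\rangle\le\pi[F].
\end{equation}
Likewise, if $g$ is bounded and $x$ lies in the closure of the disc, then $X$ may
be frozen at $x$:
\begin{equation}\label{freeze}
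\Big|\int g\,(X-X(x))\cdot\nabla\phi\,\Big|\le2\pi r^{2+\eps}\|g\|_{L^\infty}[X].
\end{equation}

Our first lemma contains all the harmonic analysis that we need.

\begin{lemma}\label{L1}
Let $v$ be smooth and divergence-free, with $\Lambda$ as in \eqref{Lam}, and let
$X$ be a vector field. Suppose that $M\ge\max(1,\|\omega\|_{L^p\cap L^\infty})$
and $A\ge\|X\|_\eps+\langle\omega X\rangle$. Then for all $x,y\in\RR^2$,
\begin{align}
\Lambda(x)&\le CM\log\Big(e+\frac{A}{|X(x)|}\Big)\qquad\text{if }X(x)\ne0,
\label{L1a}\\
|\partial_Xv(x)-\partial_Xv(y)|&\le CA\big(M+\Lambda(x)\big)|x-y|^\eps.
\label{L1b}
\end{align}
\end{lemma}

\begin{proof}
Set $S_jv=\chi_j*v$ and $u_j=S_{j+1}v-S_jv$. The function $\chi_1-\chi_0$ is
radial with mean zero, so by Newton's theorem it equals $\Delta\Phi$ for some
$\Phi\in C_c^\infty(B(0,1))$. Since $\Delta v=\nabla^\perp\omega$,
\[
u_j=k_j*\omega,\qquad k_j=2^j(\nabla^\perp\Phi)(2^j\cdot).
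\]
By H\"older's inequality,
\begin{equation}\label{d1}
\|\nabla^mu_j\|_{L^\infty}\le CM\,2^{(m-1)j}\min(1,2^{2j/p}),\qquad m=0,1,2.
\end{equation}
Each component of $\nabla^mk_j(z-\cdot)$ is $C2^{(m+2)j}$ times a $2^{-j}$-bump
centered at $z$. So \eqref{freeze} and the definition of
$\langle\omega X\rangle$ give a gain in the direction of $X$:
\begin{equation}\label{d2}
|(X(x)\cdot\nabla)\nabla^mu_j(z)|\le CMA\,2^{(m-\eps)j},\qquad
|z-x|\le2^{-j},\quad m=0,1.
\end{equation}
Given $x\ne y$, choose $J\in\ZZ$ with $2^{-J-1}<|x-y|\le2^{-J}$. As $v$ is smooth
and bounded, $v-S_Jv=\sum_{j\ge J}u_j$ and
$\nabla^mS_Jv=\sum_{j<J}\nabla^mu_j$ for $m=1,2$.

\emph{Proof of \eqref{L1a}.} By \eqref{d1}, $|v-S_Jv|\le CM2^{-J}$ and
$|\nabla^2S_Jv|\le CM2^J$. Hence
\[
|v(x)-v(y)|\le\big(|\nabla S_Jv(x)|+CM\big)|x-y|.
\]
The matrix $\nabla S_Jv(x)$ has trace zero, and its antisymmetric part is bounded
by $M$. A symmetric traceless $2\times2$ matrix stretches all vectors by the same
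factor. Therefore, with $\tau=X(x)/|X(x)|$,
\[
|\nabla S_Jv(x)|\le CM+|\tau\cdot\nabla S_Jv(x)|
\le CM+CM\sum_{j\in\ZZ}\min\Big(2^{2j/p},\,1,\,\frac{2^{-\eps j}A}{|X(x)|}\Big),
\]
by \eqref{d1} and \eqref{d2}. The sum is at most $C\log(e+A/|X(x)|)$.

\emph{Proof of \eqref{L1b}.} We write
\begin{align*}
\partial_Xv(x)-\partial_Xv(y)={}&\sum_{j\ge J}\big(\partial_Xu_j(x)-\partial_Xu_j(y)\big)
+\sum_{j<J}X(y)\cdot\big(\nabla u_j(x)-\nabla u_j(y)\big)\\
&+\big(X(x)-X(y)\big)\cdot\nabla S_Jv(x).
\end{align*}
By \eqref{d2} with $m=0$, the first sum is at most $CMA2^{-\eps J}$. By
\eqref{d2} with $m=1$, used at $y$ with $z\in[x,y]$, the second is at most
$CMA2^{(1-\eps)J}|x-y|$. For the last term,
\[
|\nabla S_Jv(x)|=\Big|\int\nabla\chi_J(x-z)\otimes\big(v(z)-v(x)\big)\,dz\Big|
\le C\Lambda(x).\qedhere
\]
\end{proof}

The second lemma controls the source term in the vorticity equation.

\begin{lemma}\label{L2}
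If $\rho$ is smooth and $\|X\|_\eps<\infty$, then
$\langle\partial_1\rho\,X\rangle\le
C\big(\|\nabla\rho\|_{L^\infty}[X]+[\partial_X\rho]\big)$.
\end{lemma}

\begin{proof}
Let $\phi$ be an $r$-bump centered at $z$. Two integrations by parts give
\[
\int\partial_1\rho\;X(z)\cdot\nabla\phi=\int\partial_1\phi\;X(z)\cdot\nabla\rho .
\]
Replacing $X(z)$ by $X$ changes each side by at most
$\pi r^{2+\eps}\|\nabla\rho\|_{L^\infty}[X]$. Finally,
$|\int\partial_1\phi\,\partial_X\rho|\le\pi r^{2+\eps}[\partial_X\rho]$ by
\eqref{triv}.
\end{proof}

The third lemma is our transport estimate. For a diffeomorphism $\Psi$ we write
$\Psi_*F=(\partial_F\Psi)\circ\Psi^{-1}$.

\begin{lemma}\label{L3}
Let $\Psi$ be an area-preserving $C^1$ diffeomorphism of $\RR^2$, $K$ a closed
set and $L\ge1$. Assume that
\begin{equation}\label{bil}
L^{-1}|x-y|\le|\Psi x-\Psi y|\le L|x-y|\qquad\text{for all }x\in K,\ y\in\RR^2.
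\end{equation}
If the function $u$ and the bounded vector field $F$ vanish outside $K$, then
\[
[u\circ\Psi^{-1}]\le L[u],\qquad\langle\Psi_*F\rangle\le8L^4\langle F\rangle.
\]
\end{lemma}

\begin{proof}
Only pairs with a point in $K$ contribute to $[u]$, which gives the first bound.
For the second, let $\phi$ be an $r$-bump. Since $\Psi$ preserves area,
\[
\int\Psi_*F\cdot\nabla\phi=\int_KF\cdot\nabla(\phi\circ\Psi).
\]
This is zero if $\phi\circ\Psi$ vanishes on $K$. Otherwise pick $x\in K$ with
$\phi(\Psi x)\ne0$. By \eqref{bil}, $\phi\circ\Psi$ vanishes outside
$D=B(x,2Lr)$ and is $L$-Lipschitz on $K\cup D^c$. Extend it from $K\cup D^c$ to
an $L$-Lipschitz function on the plane. By (F3) the last integral is unchanged,
and the extension is $L$ times a $2Lr$-bump. So the integral is at most
$L(2Lr)^{2+\eps}\langle F\rangle$ in absolute value.
\end{proof}

\section{Smooth and singular patches}\label{S3}

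\subsection{General statement}

Let $\Sigma_0$ be a closed set, possibly empty, and put
\[
d(x)=\min\big(e^{-1},\dist(x,\Sigma_0)\big),\qquad\ell(x)=-\log d(x)\in[1,\infty].
\]
Thus $\ell\equiv1$ when $\Sigma_0=\emptyset$. The regularity of a solution along
a vector field $X$ at time $t$ is measured by
\[
N_t(X)=\|X\|_\eps+\langle\omega(t)X\rangle+[\partial_X\rho(t)].
\]
We write $\Lambda(t,x)$ for the quantity \eqref{Lam} associated with $v(t)$.

\begin{theorem}\label{T3}
Let $v_0,\rho_0\in W^{1,p}$, with $\dv v_0=0$ and
$\omega_0,\nabla\rho_0\in L^\infty$. Assume that for some $\kappa\ge1$:
\begin{itemize}
\item[(A)] $\nabla\rho_0=0$ almost everywhere on $\{\ell>\kappa\}$;
\item[(B)] for each $x\notin\Sigma_0$ there is a vector field $X_0$ with
\[
|X_0(x)|=1,\qquad\log N_0(X_0)\le\kappa\ell(x),\qquad
\ell\le\kappa\ell(x)\ \text{ on }\supp X_0 .
\]
\end{itemize}
Let $\delta>0$ be an upper bound for $\|\nabla\rho_0\|_{L^p\cap L^\infty}$. Then
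\eqref{B} has a unique solution on $[0,T]$, where
\[
T=c\log\big(1+c\log(2+1/\delta)\big)
\]
and $c>0$ depends only on $\eps,p,\kappa$ and an upper bound for
$\|\omega_0\|_{L^p\cap L^\infty}+\delta$. For $t\in[0,T]$:
\begin{itemize}
\item[(i)] for $1<q\le\infty$ we have $\|\rho(t)\|_{L^q}\le\|\rho_0\|_{L^q}$ and
$\|(\omega,\nabla\rho)(t)\|_{L^q}\le C_0\|(\omega_0,\nabla\rho_0)\|_{L^q}$, as
well as $\|\nabla\rho(t)\|_{L^q}\le C_0\|\nabla\rho_0\|_{L^q}$;
\item[(ii)] $\Lambda(t,\psi_tx)\le C_0\ell(x)$ for all $x\notin\Sigma_0$, and
\eqref{log} holds;
\item[(iii)] if $N_0(X_0)<\infty$ and $\ell\le\mu<\infty$ on $\supp X_0$, then
$X_t=(\partial_{X_0}\psi_t)\circ\psi_t^{-1}$ satisfies
\[
N_t(X_t)\le e^{C_0\mu}N_0(X_0),\qquad|X_t\circ\psi_t|\ge e^{-C_0\mu}|X_0|.
\]
Moreover $X_t=\nabla^\perp(g\circ\psi_t^{-1})$ if $X_0=\nabla^\perp g$, and
$\dv X_t=(\dv X_0)\circ\psi_t^{-1}$ if $\dv X_0$ is continuous.
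\end{itemize}
Statements (ii) and (iii) hold on the same interval for any other closed set that
satisfies (B) with some constant.
\end{theorem}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Take $p=4$, and $\Sigma_0=\emptyset$ for Theorem \ref{T1}. The data belong to
$W^{1,4}$, because $v_0=O(1/|x|)$ at infinity, and (A) holds for large $\kappa$.
After shrinking $U$ we have $|\nabla f|\ge c\,d^\gamma$ on $U$ in both theorems.

Let $g\in C^{1+\eps}$ vanish on $\partial\Omega_0$. Then $1_{\Omega_0}g$ is
Lipschitz and $\omega_0\nabla^\perp g=\nabla^\perp(1_{\Omega_0}g)$ is
divergence-free. Since $\rho_0\in C^{1+\eps}$, it follows that
\begin{equation}\label{Ng}
N_0(\nabla^\perp g)\le C_0\|\nabla g\|_\eps .
\end{equation}
Fix $0<\eta\le1/2$ smaller than $\dist(\partial\Omega_0,U^c)$, and
$\zeta\in C_c^\infty(B(0,1))$ equal to $1$ near the origin. For
$x\notin\Sigma_0$ define
\[
g_x(y)=\zeta\Big(\frac{y-x}{\eta d(x)}\Big)\times
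\begin{cases}f(y)&\text{if }x\in U,\\ y_1-x_1&\text{if }x\notin U.\end{cases}
\]
Then $g_x$ vanishes on $\partial\Omega_0$, we have $d\ge d(x)/2$ on its support,
and
\[
\|\nabla g_x\|_\eps\le C_0d(x)^{-2},\qquad|\nabla g_x(x)|\ge\min(c,1)\,d(x)^\gamma.
\]
By \eqref{Ng}, the fields $X_0=\nabla^\perp g_x/|\nabla g_x(x)|$ satisfy (B) for
large $\kappa$. Theorem \ref{T3} now gives existence, uniqueness and the stated
bounds. When $\Sigma_0=\emptyset$, (ii) says that $v$ is Lipschitz. Remark
\ref{R1} follows from
$\|\nabla\rho_0\|_{L^4\cap L^\infty}\le C_0\|\nabla\rho_0\|_{L^\infty}^{1-a/4}$.

For the boundary, apply (iii) to $X_0=\nabla^\perp g$, with $g=f$ in Theorem
\ref{T1} and $g=g_x$, $x\in\partial\Omega_0\setminus\Sigma_0$, in Theorem
\ref{T2}. The function $g\circ\psi_t^{-1}$ is of class $C^{1+\eps}$, and its
gradient does not vanish on the image of $\{\nabla g\ne0\}$. It is therefore a
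defining function for $\psi_t(\Omega_0)$: globally in the first case, and near
$\psi_tx$ in the second.

Finally, suppose that \eqref{H} is dropped. Shrink $U$ so that $\nabla f\ne0$ on
$\overline U\setminus\Sigma_0$ and $\overline U$ is compact. Then \eqref{H},
hence (B), holds for each of the sets $\{\dist(\cdot,\Sigma_0)\le s\}$, $s>0$,
and (A) holds for $s=r_0/2$. Apply Theorem \ref{T3} with $s=r_0/2$, and then its
last sentence with $s$ arbitrarily small. This gives all of Theorem \ref{T2}
except \eqref{log}, as claimed in Remark \ref{R2}.\qed

\subsection{A priori estimates}

In Propositions \ref{P1} and \ref{P2}, $(v,\rho)$ is a smooth solution and
$M\ge1$ is a constant such that, on the time interval considered,
\begin{equation}\label{M}
\|\omega(t)\|_{L^p\cap L^\infty}+\|\nabla\rho(t)\|_{L^p\cap L^\infty}\le M.
\end{equation}

\begin{proposition}\label{P1}
Let $\|X_0\|_\eps<\infty$ and $X_t=(\psi_t)_*X_0$, and set
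\[
V(t)=\int_0^t\sup_{x\in\supp X_0}\Lambda(s,\psi_sx)\,ds.
\]
Then $N_t(X_t)\le8N_0(X_0)e^{C(V(t)+Mt)}$ and
$|X_t\circ\psi_t|\ge e^{-V(t)}|X_0|$.
\end{proposition}

\begin{proof}
For $x\in\supp X_0$ and any $y\ne x$, the definition of $\Lambda$ gives
\begin{equation}\label{pair}
\Big|\frac d{ds}\log|\psi_sx-\psi_sy|\Big|\le\Lambda(s,\psi_sx)\le V'(s).
\end{equation}
Fix $t$. For $s\le t$, the map $\Psi_s=\psi_t\circ\psi_s^{-1}$ thus satisfies
\eqref{bil} with $K=\supp X_s$ and $L=e^{V(t)-V(s)}$. Taking $s=0$ and letting
$y\to x$ in the direction $X_0(x)$, we get the lower bound on $|X_t|$.

Next, $X_t\circ\psi_t=\partial_{X_0}\psi_t$, $\rho(t)\circ\psi_t=\rho_0$, and
$(\Psi_s)_*(gX_s)=(g\circ\Psi_s^{-1})X_t$ for any function $g$. Together with
\eqref{vort}, these identities give
\begin{align*}
X_t&=X_0\circ\Psi_0^{-1}+\int_0^t\big(\partial_{X_s}v(s)\big)\circ\Psi_s^{-1}\,ds,\\
\omega(t)X_t&=(\Psi_0)_*(\omega_0X_0)+\int_0^t(\Psi_s)_*\big(\partial_1\rho(s)X_s\big)\,ds,\\
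\partial_{X_t}\rho(t)&=(\partial_{X_0}\rho_0)\circ\Psi_0^{-1}.
\end{align*}
Put $N(s)=N_s(X_s)$, which is locally bounded because the solution is smooth.
Since $\partial_{X_s}v$ vanishes outside $\supp X_s$, its H\"older seminorm is
computed on pairs with one point in that set, where $\Lambda\le V'(s)$. So
\eqref{L1b} and Lemma \ref{L2} give
\[
\|\partial_{X_s}v(s)\|_\eps+\langle\partial_1\rho(s)X_s\rangle\le C\big(M+V'(s)\big)N(s).
\]
Applying Lemma \ref{L3} to the three formulas, we obtain
\[
e^{-4V(t)}N(t)\le8N(0)+C\int_0^t\big(M+V'(s)\big)e^{-4V(s)}N(s)\,ds,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proposition}\label{P2}
Assume (B), and set
\[
W(t)=\sup_{x\notin\Sigma_0}\frac{\Lambda(t,\psi_tx)}{\ell(x)},\qquad
\Gamma(t)=1+Mt+\int_0^tW(s)\,ds.
\]
There is a constant $C_1=C_1(\eps,p)$ such that
$\Gamma(t)\le e^{C_1\kappa Mt}$ and $W(t)\le C_1\kappa Me^{C_1\kappa Mt}$.
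\end{proposition}

\begin{proof}
The function $W$ is locally bounded, as $\ell\ge1$ and $v$ is smooth. Fix
$x\notin\Sigma_0$ and take $X_0$ from (B). The condition on its support gives
$V(t)\le\kappa\ell(x)\int_0^tW$. By \eqref{L1a} and Proposition \ref{P1},
\[
\Lambda(t,\psi_tx)\le CM\log\big(e+8N_0(X_0)e^{C(V(t)+Mt)}\big)
\le C\kappa M\,\ell(x)\,\Gamma(t).
\]
Hence $\Gamma'=M+W\le C_1\kappa M\,\Gamma$, with $\Gamma(0)=1$.
\end{proof}

We now remove the assumption \eqref{M}. This is the only step that uses (A).

\begin{proposition}\label{P3}
Let $v_0,\rho_0$ be smooth and satisfy (A) and (B). Suppose that
$\|\nabla\rho_0\|_{L^p\cap L^\infty}\le\delta$ and
$\|\omega_0\|_{L^p\cap L^\infty}+2\delta+2\le M$. Then the smooth solution exists
and satisfies \eqref{M} on $[0,T]$, where
\[
T=\frac1{C_1\kappa M}\log\Big(1+\frac1\kappa\log\Big(2+\frac1\delta\Big)\Big).
\]
On this interval it satisfies (i), the first bound in (ii), and (iii), with $C_0$
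depending only on $\eps,p,\kappa,M$ and $T$.
\end{proposition}

\begin{proof}
Suppose that \eqref{M} holds on $[0,t]$, with $t\le T$; this is true for small
$t$. If $\nabla\rho_0(x)=0$, then $\nabla\rho$ vanishes along the trajectory of
$x$. Otherwise $\ell(x)\le\kappa$, so $|\nabla v|\le\Lambda\le\kappa W$ along
this trajectory. In both cases \eqref{vort} gives
\begin{equation}\label{pt}
|\nabla\rho(t)\circ\psi_t|\le|\nabla\rho_0|\,e^{\kappa\int_0^tW},\qquad
|\omega(t)\circ\psi_t|\le|\omega_0|+t\,|\nabla\rho_0|\,e^{\kappa\int_0^tW}.
\end{equation}
By Proposition \ref{P2} and the choice of $T$,
\[
(1+t)\,\delta\,e^{\kappa\int_0^tW}\le\delta\,e^{\kappa(\Gamma(t)-1)}\le2\delta+1.
\]
So the left side of \eqref{M} is at most $M-1$. By continuity and (F1), the
solution exists and satisfies \eqref{M} up to time $T$. Now (i) follows from
\eqref{pt}, and the bound on $\Lambda$ from Proposition \ref{P2}. The estimates
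in (iii) follow from Proposition \ref{P1}, since $V\le\mu\int_0^tW$. The two
identities in (iii) hold for every smooth area-preserving flow.
\end{proof}

\subsection{Existence}

Let $M=\|\omega_0\|_{L^p\cap L^\infty}+2\delta+2$, and let $(v^n,\rho^n)$ be the
smooth solution with data $\chi_n*(v_0,\rho_0)$. We mark the associated objects
with an index $n$. Convolution with $\chi_n$ does not increase the Lebesgue
norms, nor $[\,\cdot\,]$, nor $\langle\,\cdot\,\rangle$. By Lemma \ref{L4} of the
Appendix and \eqref{triv}, it follows that
\[
N^n_0(X_0)\le CMN_0(X_0)\qquad\text{for every }X_0.
\]
The support of $\nabla\rho_0^n$ lies within distance $2^{-n}$ of that of
$\nabla\rho_0$. So for large $n$ the regularized data satisfy (A) and (B) with
$\kappa+1+\log(CM)$ in place of $\kappa$. Proposition \ref{P3} then gives a time
$T$ of the required form and bounds independent of $n$. Propositions \ref{P1} and
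\ref{P2} use only \eqref{M} and (B), so the bounds in (ii) and (iii) also hold on
$[0,T]$ for any other set satisfying (B).

From $\partial_tv^n=\PP(\rho^ne_2-v^n\cdot\nabla v^n)$, (F2) and the embedding
$W^{1,p}\subset L^\infty$, we get
$\|\partial_tv^n\|_{L^p}\le C_0(1+\|v^n\|_{L^p})$. Hence $(v^n,\rho^n)$ is
bounded in $L^\infty([0,T];W^{1,p})$, and its time derivative is bounded in
$L^\infty([0,T];L^p)$. By Ascoli's theorem a subsequence converges locally
uniformly. The limit $(v,\rho)$ is a solution and satisfies (i). By (F2),
$(\psi^n_t)^{\pm1}\to\psi_t^{\pm1}$ locally uniformly. For each $t$, the
functions $\omega^n$ and $\nabla\rho^n$ converge weakly-$*$ in $L^\infty$.

The inequality
\[
|v^n(t,\psi_t^nx)-v^n(t,y)|\le C_0\ell(x)|\psi^n_tx-y|
\]
passes to the limit and gives the first bound in (ii). Suppose that
$\dist(\psi_tx,\Sigma_t)\ge h$ with $h\le e^{-1}$. Either $\ell(x)=1$, or (F2),
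applied to $x$ and a nearest point of $\Sigma_0$, gives $h\le C_0d(x)^\beta$. In
both cases $\ell(x)\le C_0\log(1/h)$, which proves \eqref{log}.

It remains to prove (iii). By \eqref{pair},
$|\psi^n_tx-\psi^n_ty|\le e^{C_0\ell(x)}|x-y|$. So $\nabla\psi^n_t$ converges
weakly-$*$ to $\nabla\psi_t$ on the open set $\{\ell<\mu+1\}$, which contains
$\supp X_0$. The fields $X^n_t$ are bounded in $C^\eps$ and satisfy
$X^n_t\circ\psi^n_t=\partial_{X_0}\psi^n_t$, so they converge locally uniformly
to $X_t$. Hence $\omega^nX_t^n$ and $\partial_{X^n_t}\rho^n$ converge weakly-$*$
to $\omega X_t$ and $\partial_{X_t}\rho$, and
$N_t(X_t)\le\liminf N^n_t(X^n_t)$. The other statements in (iii) pass directly to
the limit.

\subsection{Uniqueness}

Let $(v,\rho)$ and $(\tilde v,\tilde\rho)$ be two solutions with the same data.
The class \eqref{class} grows with $p$, so we may use the same $p$ for both. By
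the equations they are Lipschitz in time with values in $L^p$. Put
$u=v-\tilde v$ and $\theta=\rho-\tilde\rho$. Since
$\dv(\tilde v\cdot\nabla u)=\dv(u\cdot\nabla\tilde v)$,
\[
(\partial_t+\tilde v\cdot\nabla)u=\PP(\theta e_2-u\cdot\nabla v)
+(\mathrm{Id}-\PP)(u\cdot\nabla\tilde v),\qquad
(\partial_t+\tilde v\cdot\nabla)\theta=-u\cdot\nabla\rho .
\]
Let $E=\|u\|_{L^p}+\|\theta\|_{L^p}$. For $p\le q<\infty$, H\"older's inequality
and (F2) give
\[
\|u\cdot\nabla v\|_{L^p}\le\|\nabla v\|_{L^q}\|u\|_{L^\infty}^{p/q}\|u\|_{L^p}^{1-p/q}
\le C_0\,q\,E^{1-p/q},
\]
and likewise for $\tilde v$. Hence $E'\le C_0(E+qE^{1-p/q})$. Where $E>0$, the
choice $q=p\log(e+1/E)$ gives $E'\le C_0E\log(e+1/E)$. As $E(0)=0$, Osgood's
lemma yields $E\equiv0$. This completes the proof of Theorem \ref{T3}.\qed

\section{Appendix}

\begin{lemma}\label{L4}
If $g\in L^\infty$, $\|X\|_\eps<\infty$ and $R=X(\chi_n*g)-\chi_n*(Xg)$, then
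$[R]\le C[X]\|g\|_{L^\infty}$.
\end{lemma}

\begin{proof}
We have $R(x)=\int\chi_n(x-z)(X(x)-X(z))g(z)\,dz$. Thus
$|R|\le2^{-n\eps}[X]\|g\|_{L^\infty}$, which settles the pairs with
$|x-y|\ge2^{-n}$. For the other pairs,
\[
R(x)-R(y)=\big(X(x)-X(y)\big)(\chi_n*g)(x)
+\int\big(\chi_n(x-z)-\chi_n(y-z)\big)\big(X(y)-X(z)\big)g(z)\,dz
\]
is at most $C[X]\|g\|_{L^\infty}\big(|x-y|^\eps+2^{n(1-\eps)}|x-y|\big)$.
\end{proof}

The rest of this appendix is not needed for Theorems \ref{T1}--\ref{T3}. It
relates our seminorm to the space $C^{\eps-1}=B^{\eps-1}_{\infty,\infty}$, in
which the general theorems of \cite{HH} are stated.

\begin{lemma}\label{L5}
The norms $\|F\|_{L^\infty}+\langle F\rangle$ and
$\|F\|_{L^\infty}+\|\dv F\|_{C^{\eps-1}}$ are equivalent.
\end{lemma}

\begin{proof}
Bumps with $r\ge1$ contribute at most $\pi\|F\|_{L^\infty}$ to
$\langle F\rangle$. For $r\le1$ put $g=(1-\Delta)^{-1}\dv F$, so that
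$\|g\|_{C^{1+\eps}}\le C\|\dv F\|_{C^{\eps-1}}$. Since $|\phi|\le r$,
\eqref{triv} gives
\[
\Big|\int F\cdot\nabla\phi\,\Big|=\Big|\int g\phi+\int\nabla g\cdot\nabla\phi\,\Big|
\le Cr^{2+\eps}\|g\|_{C^{1+\eps}}.
\]
Conversely, a partition of unity writes any Schwartz function $h$ as a
combination of $1$-bumps with summable coefficients. Rescaling gives
$\|4^jh(2^j\cdot)*\dv F\|_{L^\infty}\le C_h2^{j(1-\eps)}\langle F\rangle$, and we
take for $h$ the Littlewood--Paley kernels.
\end{proof}

In \cite{HH} the fields $X$ and their divergences are of class $C^\eps$, and
$\partial_X\omega$ means $\dv(\omega X)-\omega\dv X$. We measure the divergences
in $C^\eps$, as the proofs there do. Since $L^\infty\subset C^{\eps-1}$, Lemma
\ref{L5} shows that, for bounded $\omega$ and Lipschitz $\rho$, the quantity
$N_t(X)+\|\dv X\|_\eps$ is comparable to
\begin{equation}\label{HHnorm}
\|X\|_\eps+\|\dv X\|_\eps+\|\partial_X\omega(t)\|_{C^{\eps-1}}+\|\partial_X\rho(t)\|_\eps .
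\end{equation}

Theorem 4 of \cite{HH} assumes a family $(X_\lambda)$ on which \eqref{HHnorm} is
bounded at $t=0$, with $\inf_x\sup_\lambda|X_\lambda(x)|>0$. Dividing a suitable
$X_\lambda$ by $|X_\lambda(x)|$ gives (B) with $\Sigma_0=\emptyset$. Then $v$ is
Lipschitz by (ii), and (iii) shows that the transported family has the same two
properties at time $t$. The lifespan is obtained as in Remark \ref{R1}, with any
$p>a$.

Theorem 5 of \cite{HH} assumes that $\rho_0$ is constant near $\Sigma_0$, which
gives (A). It also assumes fields $X_{\lambda,h}$, $0<h\le e^{-1}$, supported in
$\{\dist(\cdot,\Sigma_0)\ge h^\alpha\}$, for which \eqref{HHnorm} at $t=0$ is at
most $C_0h^{\beta_0}I_h$, where
\[
I_h=\inf_{\dist(y,\Sigma_0)\ge h}\ \sup_\lambda|X_{\lambda,h}(y)|>0.
\]
Given $x\notin\Sigma_0$, take $h=d(x)$ and $\lambda$ with
$|X_{\lambda,h}(x)|\ge I_h/2$. Normalizing this field gives (B), and the
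conclusions are (i) and (ii).

Both theorems take $\omega_0,\nabla\rho_0\in L^a\cap L^\infty$ and
$\rho_0\in L^2\cap L^\infty$. For $a<2$ the Biot--Savart law puts the data in
$W^{1,p}$ for all large $p$. Theorem 4 of \cite{HH} also allows $a\ge2$, where
this law need not converge and the behavior of $v_0$ at infinity is left
unspecified. We then read it with $v_0\in L^q$ for some finite $q$, the setting
of the uniqueness proof in \cite{HH}, and the data again lie in $W^{1,p}$ for
large $p$.

\end{document}
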